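\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ham}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Sp}{\mathcal S}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Skew fibrations and four-dimensional division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gluck and Warner proved that the space of great circle fibrations of $S^3$ deformation retracts to the Hopf fibrations, and Harrison proved the same for fibrations of $\R^3$ by skew lines. We obtain quaternionic counterparts of both results. The main step is to show that the space of four-dimensional real division algebras deformation retracts to the space of normed algebras. Consequently every smooth fibration of $S^7$ by great $3$-spheres can be deformed to a Hopf fibration, continuously in the fibration, through fibrations which are smooth away from one fiber. The space of nondegenerate fibrations of $\R^7$ by skew $3$-planes also retracts to the Hopf fibrations, as does the space of nondegenerate line fibrations in each odd dimension. Finally, we determine all dimensions in which complex and quaternionic skew fibrations exist.
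\end{abstract}

\section{Introduction}

A \emph{$(p,n)$-fibration} is a continuous partition of $\R^n$ into oriented affine $p$-planes, no two of which have a direction in common. Ovsienko and Tabachnikov \cite{OT} showed that one exists exactly when $p$ is less than the Hurwitz-Radon number of $n-p$. The basic examples are central projections of fibrations of round spheres by great spheres. Those were first studied for the sake of the Blaschke conjecture, of which a proof has recently been announced \cite{Bla}, but their classification is a separate problem.

The model for such a classification is the theorem of Gluck and Warner \cite{GW}. They described the great circle fibrations of $S^3$ as graphs of distance decreasing maps, and deduced that the space of these fibrations retracts to the Hopf fibrations. Building on work of Salvai \cite{Sa}, Harrison \cite{H1} proved the corresponding theorem for $(1,3)$-fibrations. In higher dimensions there are three standard questions (see \cite{Pe} and \cite[Question 1.1]{H2}):
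\begin{itemize}
\item[(a)] Is every great sphere fibration equivalent to a Hopf fibration?
\item[(b)] Can every great sphere fibration be deformed to a Hopf fibration?
\item[(c)] Does the space of these fibrations deformation retract to the Hopf fibrations?
\end{itemize}
Partial results for great circles appear in \cite{Mc, CGN, Yu}.

The quaternionic analogue of the Gluck-Warner case is that of great $3$-spheres in $S^7$. Here Gluck, Warner, and Yang \cite{GWY} answered (a) in 1983 by linearizing the fibration along a fiber. The linearization is a four-dimensional real division algebra, so (b) and (c) lead to the topology of the space of such algebras. The maps of spheres defined by a division algebra are understood up to homotopy \cite{Bu, GWY}. However, as far as we know, it was not known whether the algebra itself can be deformed to a normed one without creating zero divisors. Harrison \cite{H2} answered (a) for $(3,7)$-fibrations, and left (b) and (c) open there as well.

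In Theorem \ref{thm:class} we show that every four-dimensional division algebra is built from a linear distance decreasing map $\R^5\to\R^4$ by making two further choices, each in a nonempty convex cone. This determines the homotopy type of the space of these algebras (Theorem \ref{thm:alg}). In Theorem \ref{thm:sphere} we deduce a positive answer to (b) for smooth fibrations of $S^7$ by great $3$-spheres, and to (c) for those which are smooth away from one fiber. Theorem \ref{thm:flat} answers (b) and (c) for nondegenerate $(3,7)$-, $(2,6)$-, and $(1,n)$-fibrations. We do not know whether the deformation on $S^7$ can be kept smooth along the exceptional fiber, nor whether it extends to all continuous fibrations. We also leave open the octonionic case.

We also settle the questions raised in \cite{H1}. Example \ref{ex:trans} disproves the conjecture that some plane of complementary dimension is always transverse to all fibers. Theorem \ref{thm:CH} shows that the complex line fibrations constructed there exhaust the possible dimensions over $\C$ and $\Ham$.

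The results are stated in Section \ref{sec:results}. Sections \ref{sec:forms} and \ref{sec:bilinear} contain the algebraic lemmas, Section \ref{sec:proofs} proves the real theorems, and Section \ref{sec:CH} treats $\C$ and $\Ham$.

\section{Statement of Results}
\label{sec:results}

A bilinear map $T:\R^a\times\R^b\to\R^q$ is \emph{nonsingular} if $T(x,y)\neq0$ whenever $x,y\neq0$, and \emph{normed} if $|T(x,y)|=|x||y|$. For $q=4$ we write $\D_{a,b}$ and $\N_{a,b}$ for the spaces of nonsingular and of normed maps. Thus $\D_{4,4}$ is the open subset of $\R^{64}$ formed by the division algebra structures on $\R^4$. No unit or associative law is assumed.

Identify $\R^3\otimes\R^3$ with the space $M$ of real $3\times3$ matrices by $x\otimes y=xy^{\top}$, so that a bilinear map on $\R^3\times\R^3$ has a kernel in $M$. Let $\cof X$ be the cofactor matrix of $X$, and put
\[\sigma(X)=\tr\cof X=\tfrac12\big((\tr X)^2-\tr X^2\big).\]
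This quadratic form is negative definite on the $5$-dimensional space $M_-$ of traceless symmetric matrices. It is positive definite on the $4$-dimensional space $M_+$ spanned by the identity and the antisymmetric matrices, and the two spaces are $\sigma$-orthogonal. Call a linear map $f:M_-\to M_+$ a \emph{contraction} if $\sigma(f(X))<-\sigma(X)$ for all $X\neq0$.

\begin{thm}
\label{thm:class}
A bilinear map $\R^3\times\R^3\to\R^4$ is nonsingular if and only if, after a linear change of the second variable, its kernel is the graph of a contraction. Moreover, the restriction maps
\[\D_{4,4}\longrightarrow\D_{3,4}\longrightarrow\D_{3,3}\]
are surjective, and each of their fibers is a pair of opposite open convex cones.
\end{thm}

\begin{example}
\label{ex:quat}
Identify $\R^4$ with $\Ham$ so that $\R^3=\im\Ham$ and $e_4=1$. The product of imaginary quaternions is $T_0(x,y)=-\langle x,y\rangle+x\times y$. Its kernel is $M_-$, the graph of the zero map.
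\end{example}

\begin{thm}
\label{thm:alg}
The space $\D_{4,4}$ of four-dimensional real division algebras strongly deformation retracts to $\N_{4,4}$. It has eight components, each with the homotopy type of $SO(4)\times SO(3)$. Likewise, $\D_{3,4}$ strongly deformation retracts to $\N_{3,4}$.
\end{thm}

We regard a fibration of $S^7$ by unoriented great $3$-spheres as the continuous map $S^7\to G_4(8)$ which sends a point to the span of its fiber. A division algebra $T$ defines one: its planes are the graphs of the maps $T(\cdot,y)$, together with $0\oplus\R^4$. This fibration need not be smooth along the last plane. We therefore fix a pole in $S^7$, and let $\Sp$ be the space of fibrations which are smooth away from the fiber through the pole. Convergence in $\Sp$ means uniform convergence, together with $C^\infty$ convergence on compact sets missing the exceptional fiber of the limit. The \emph{Hopf fibrations} are the images under $O(8)$ of the fibration defined by $\Ham$.

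\begin{thm}
\label{thm:sphere}
The space $\Sp$ strongly deformation retracts to the subspace of Hopf fibrations. In particular, every smooth fibration of $S^7$ by great $3$-spheres is joined to a Hopf fibration by a path of great sphere fibrations, and this path depends continuously on the fibration.
\end{thm}

Now consider a $(p,n)$-fibration and put $q=n-p$. In coordinates centered on a fiber $P$, the nearby fibers are the graphs of maps $t\mapsto y+B(y)t$, where $y\in P^\perp$ and $B(y)\in\Hom(P,P^\perp)$. As in \cite{Sa,H2}, a smooth fibration is \emph{nondegenerate} if at each fiber the bilinear map
\begin{equation}
\label{eqn:lin}
(P\oplus\R)\times P^\perp\to P^\perp,\qquad ((t,\tau),y)\mapsto dB_0(y)t+\tau y
\end{equation}
is nonsingular. We topologize these fibrations by $C^\infty$ convergence of their plane fields on compact sets. A fibration is \emph{linear} if, at the fiber through the origin, $B$ is globally defined and linear. It is \emph{normed} if, in addition, (\ref{eqn:lin}) is normed at that fiber. For $p=1$ and for $(p,n)=(3,7)$, the normed fibrations are exactly the central projections of the oriented Hopf fibrations.

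\begin{thm}
\label{thm:flat}
For all $p$ and $n$, the space of nondegenerate $(p,n)$-fibrations strongly deformation retracts to the subspace of linear fibrations. If $p=1$, or if $(p,n)$ is $(2,6)$ or $(3,7)$, it strongly deformation retracts to the subspace of normed fibrations.
\end{thm}

\begin{example}
\label{ex:RS}
Some restriction on the dimensions is needed, as the symbol of the Rarita-Schwinger operator shows. A nonsingular map $T:\R^4\times\R^q\to\R^q$ has a degree, namely the class of $x\mapsto T(x,\cdot)$ in $\pi_3(O)=\mathbb Z$. Left multiplication on $\Ham$ has degree $1$. Up to an isometry, a normed map with $q=12$ is a sum of three four-dimensional Clifford modules, so its degree has absolute value at most $3$.

Let $x\in\Ham$ act on $\Ham^4$ by left multiplication. Split off from the source the image of $y\mapsto\frac12(\bar e_ay)_{a=1}^4$, and from the target the image of $y\mapsto\frac12(e_ay)_{a=1}^4$. Write the action in blocks as $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then $A$ is left multiplication by $\frac14\sum\bar e_ax\bar e_a=-\bar x/2$. For $|x|=1$, orthogonality gives $A^{\top}B+C^{\top}D=0$, whence
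\[D-s^2CA^{-1}B=\big(I+s^2C(A^{\top}A)^{-1}C^{\top}\big)D.\]
Taking $s=1$ shows that $D$ is invertible. The block matrix therefore stays invertible as $B$ and $C$ are scaled to zero, and $D$ has degree $4-(-1)=5$. So the linear $(3,15)$-fibration defined by $D(1)^{-1}D(x)$ cannot be deformed to a normed one through nondegenerate fibrations.
\end{example}

\begin{example}
\label{ex:trans}
The retraction in \cite{H1} starts from a plane transverse to all fibers. For line fibrations of $\R^n$ with $n\geq5$ odd, there may be no such hyperplane.

Let $\eta\ne0$ be a real linear functional on $\C^{(n+1)/2}$, and let $H$ be the complex hyperplane in $\ker\eta$. Perturb the base of the Hopf fibration inside the Grassmannian, near one fiber in $H$, so that this fiber leaves $H$ but stays in $\ker\eta$. If the perturbation is $C^1$-small, the tautological circle bundle still maps diffeomorphically to $S^n$. If its support is small, the fibers lying in $\ker\eta$ now span $\ker\eta$. Project this fibration to $\R^n=\{\eta=1\}$.

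Let $\xi$ be any functional independent of $\eta$. Some fiber $E\subset\ker\eta$ has a basis $a,b$ with $\xi(a)=1$ and $\xi(b)=0$. Extend $a,b$ to a smooth frame of the nearby fibers. The tangent space of the base lies in $\Hom(E,\R^{n+1}/E)$, and evaluation at any nonzero vector of $E$ maps it onto $\R^{n+1}/E$. Hence the functions $\eta(a)$ and $\eta(b)$ have independent differentials at $E$. So do $\eta(a)$ and $\eta(a)\xi(b)-\eta(b)\xi(a)$. At some nearby fiber the second function vanishes and the first does not, and this fiber projects to a line parallel to $\ker\xi$. Thus the set of directions lies in no open hemisphere. In particular it is not convex.
\end{example}

Finally, an \emph{$\F$-$(p,n)$-fibration} is a continuous fibration of $\F^n$ by pairwise skew affine copies of $\F^p$. Harrison \cite{H1} showed that $n-p$ must be a multiple of a James number, and asked whether this condition is sufficient. Apart from his examples, it never is.

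\begin{thm}
\label{thm:CH}
Let $n>p\geq1$. A $\C$-$(p,n)$-fibration exists if and only if $p=1$ and $n$ is odd. No $\Ham$-$(p,n)$-fibration exists.
\end{thm}

\section{Positive forms vanishing on varieties without real points}
\label{sec:forms}

Let $S$ be a real polynomial ring with its usual grading, $I$ a homogeneous ideal, and $R=S/I$. Throughout this section we assume that the complex projective zero set $Z$ of $I$ is nonempty and has no real points. We want to find in $I_{2d}$ a \emph{positive form}, meaning one which is positive at every nonzero real vector.

Call a linear functional $\lambda$ on $R_{2d}$ \emph{positive} if $\lambda\neq0$ and $\lambda(f^2)\geq0$ for all $f\in R_d$. Put $U_\lambda=\{f\in R_d:\lambda(fR_d)=0\}$. The first lemma is the extreme ray argument of Blekherman \cite{Bl} and of Blekherman, Smith, and Velasco \cite{BSV}.

\begin{lem}
\label{lem:extreme}
If $I_{2d}$ contains no positive form, then there is a positive functional $\lambda$ on $R_{2d}$ such that the elements of $U_\lambda$ have no common zero on $Z$.
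\end{lem}

\begin{proof}
The multiplication map $\operatorname{Sym}^2S_d\to S_{2d}$ is surjective. It therefore takes the positive definite tensors to an open convex cone, which consists of positive forms. Separating this cone from $I_{2d}$ gives a positive functional on $R_{2d}$. Since squares span $R_{2d}$, the positive functionals together with $0$ form a closed convex cone containing no line. Let $\lambda$ span an extreme ray of this cone.

Suppose that a functional $\lambda'$ vanishes on $U_\lambda R_d$. Both $\lambda$ and $\lambda'$ define quadratic forms on $R_d/U_\lambda$, and the first is positive definite. So $\lambda\pm\varepsilon\lambda'$ are positive for small $\varepsilon$, and $\lambda'$ is a multiple of $\lambda$.

If $z\in Z$ were a common zero of $U_\lambda$, we could take for $\lambda'$ either the real or the imaginary part of evaluation at a vector representing $z$. These two functionals are independent. Indeed, since $z$ is not real, there are real linear forms $\ell,\ell'$ with values $1,i$ on that vector, and then $\ell^{2d}$ and $\ell^{2d-1}\ell'$ also have values $1,i$. This is a contradiction.
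\end{proof}

The second lemma rules out positive functionals by a signature count.

\begin{lem}
\label{lem:sign}
Suppose that $R$ is Cohen-Macaulay of Krull dimension $1$ and degree $\delta$, and that $R_{2d}$ has a positive functional. Then
\[\delta-\dim R_d\geq d+1.\]
If equality holds, there is a real projective line on which all forms in $I$ of degree at most $2d+1$ vanish.
\end{lem}

\begin{proof}
Choose a real linear form $\ell$ with no zero on the finite set $Z$. It is not a zero divisor of $R$. Hence each $R_j$ embeds in the $\delta$-dimensional algebra $A=R/(\ell-1)$, and $A$ is the increasing union of their images. Extend the positive functional $\lambda$ linearly to $A$. Let $\bar A$ be the quotient of $A$ by the proper ideal $\{f:\lambda(fA)=0\}$. The form $\lambda(fg)$ is nondegenerate on $\bar A$.

Because $Z$ has no real points, $\bar A$ is a product of local Artin algebras with residue field $\C$. By Hensel's lemma it contains a square root of $-1$. Multiplication by this element reverses the sign of the form. So the form has signature $(h,h)$, where $\dim\bar A=2h>0$.

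Let $V_j\subset\bar A$ be the image of $R_j$. The form is semidefinite on $V_d$, so $\dim V_d\leq h$. Since $V_{j+1}=V_1V_j$, the spaces $V_0\subset V_1\subset\cdots$ increase strictly until they reach $\bar A$. Therefore
\[d+1\ \leq\ \dim V_d\ \leq\ h\ \leq\ \dim(\bar A/V_d)\ \leq\ \delta-\dim R_d.\]

If equality holds throughout, then $\dim\bar A=2d+2$ and $V_1$ has a basis $1,u$. Write the image in $\bar A$ of the $j$th variable as $a_j+b_ju$. The real vectors $a$ and $b$ are independent. For a form $f\in I$, the polynomial $f(a+bu)$ vanishes in $\bar A$. But $u$ generates $\bar A$, so its minimal polynomial has degree $2d+2$. If $\deg f\leq2d+1$, it follows that $f$ vanishes on the span of $a$ and $b$.
\end{proof}

\section{Geometry of nonsingular bilinear maps}
\label{sec:bilinear}

We apply these lemmas to two determinantal ideals, using the following standard facts.
\begin{itemize}
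\item The quotient of the polynomial ring on $M$ by the $2\times2$ minors is Gorenstein, with Hilbert series $(1+4t+t^2)/(1-t)^5$; see \cite{BV}. Its variety is the Segre fourfold $\Sigma\subset\mathbb{CP}^8$ of rank one matrices.
\item If the maximal minors of a $4\times3$ matrix of linear forms generate an ideal $I$ of codimension at least $2$, then $I$ has the Hilbert-Burch resolution $0\to S(-4)^3\to S(-3)^4\to I\to0$; see \cite[Theorem 20.15]{Ei}. In $r$ variables, $S/I$ is therefore Cohen-Macaulay, with Hilbert series $(1+2t+3t^2)/(1-t)^{r-2}$.
\end{itemize}

For $N\in M$, put $\sigma_N(X)=\tr(N^{\top}\cof X)$. These quadratic forms are exactly the linear combinations of the $2\times2$ minors.

\begin{lem}
\label{lem:cert}
Let $K\subset M$ be a $5$-dimensional subspace containing no real matrix of rank one. Then some $\sigma_N$ is negative definite on $K$, and every such $N$ has $\det N>0$.
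\end{lem}

The dimension matters here. An example of Serre \cite{Se} shows that no such $N$ need exist for a subspace of dimension $4$.

\begin{proof}
Let $S$ be the polynomial ring on $K$, and let $I$ be generated by the restricted minors. The set $Z=\Sigma\cap\mathbb P(K\otimes\C)$ is nonempty for dimension reasons, and it has no real points. Suppose that $I_2$ contains no positive form, and take $\lambda$ from Lemma \ref{lem:extreme} with $d=1$.

Let $K'\subset K$ be the common kernel of the linear forms in $U_\lambda$. Then $\mathbb P(K'\otimes\C)$ misses $\Sigma$, so $\dim K'\leq4$. We may view $\lambda$ as a nonzero tensor in $\operatorname{Sym}^2K'$ which annihilates the minors.

We claim that $\dim K'=4$. Adding generic vectors of $M$, enlarge $K'$ to a $4$-dimensional subspace $K''\subset M$ whose complex projectivization still misses $\Sigma$. The five linear equations of $K''$ form a system of parameters for the coordinate ring of $\Sigma$. The quotient by them is therefore an Artin Gorenstein algebra with Hilbert function $1,4,1$. Now $\lambda$ is a nonzero functional on its degree $2$ part, so it pairs the degree $1$ part nondegenerately with itself. Hence $\lambda$ has rank $4$, which proves the claim.

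Thus $Z$ misses a hyperplane of $\mathbb P(K\otimes\C)$, and so it is finite. The four linear equations of $K$ then form a regular sequence on the coordinate ring of $\Sigma$. So $R$ is Cohen-Macaulay of dimension $1$ and degree $6$, with $\dim R_1=5$. Lemma \ref{lem:sign} gives $6-5\geq2$, a contradiction. Hence $I_2$ contains a positive form, which we write as $-\sigma_N$.

For the last statement, multiply on both sides by elements of $SO(3)$ to make $N=\operatorname{diag}(n_1,n_2,n_3)$. Then $\sigma_N$ is the sum of the three forms $-n_iX_{jk}X_{kj}$, where $\{i,j,k\}=\{1,2,3\}$, and the form
\[n_1X_{22}X_{33}+n_2X_{11}X_{33}+n_3X_{11}X_{22}.\]
The last form has trace $0$ and determinant $\frac14\det N$. If $\sigma_N$ has five negative eigenvalues, this form has two. Its third eigenvalue is then positive, so $\det N>0$.
\end{proof}

\begin{lem}
\label{lem:extend}
Let $r=3$ or $4$, and let $L(x)$ be a $4\times3$ matrix of linear forms on $\R^r$ which has rank $3$ for all real $x\neq0$. Then there is a column $c(x)$ of linear forms such that $\det(L(x)\,|\,c(x))>0$ for all real $x\neq0$.
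\end{lem}

\begin{proof}
Let $I$ be generated by the four cubic minors $m_j$ of $L$. They have no common nonzero real zero. The determinants $\det(L\,|\,c)$ are exactly the elements of $I_4$, so we must find a positive form there.

Suppose first that the $m_j$ have a nonconstant common real factor $g$. It has no nonzero real zero, so it is a definite quadratic form, which we may take to be positive. Write $m_j=g\ell_j$. Then $\sum\ell_jm_j=g\sum\ell_j^2$ is positive.

Otherwise $I$ has codimension at least $2$. So $R$ is Cohen-Macaulay of dimension $r-2$ and degree $6$, and $R_2=S_2$. Suppose that $I_4$ contains no positive form, and take $\lambda$ from Lemma \ref{lem:extreme} with $d=2$.

\emph{Case 1: $r=3$.} Here $\dim R_2=6$, and Lemma \ref{lem:sign} gives $6-6\geq3$, a contradiction.

\emph{Case 2: $r=4$.} The associated primes of $R$ are minimal, and none of them contains $U_\lambda$, since $U_\lambda$ has no common zero on $Z$. So some quadric $s\in U_\lambda$ is not a zero divisor. The ring $R'=R/(s)$ is Cohen-Macaulay of dimension $1$ and degree $12$, with $\dim R'_2=9$. Since $\lambda(sR_2)=0$, the functional $\lambda$ descends to a positive functional on $R'_4$. As $12-9=3$, we are in the equality case of Lemma \ref{lem:sign}. The cubics $m_j$ therefore vanish on a real line, a contradiction.
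\end{proof}

\section{Classification of division algebras and fibrations}
\label{sec:proofs}

We will use two elementary facts from topology.
\begin{itemize}
\item[(i)] Let $Y$ be a manifold, and let $W\subset Y\times\R^k$ be open with nonempty convex fibers over $Y$. Then $W\to Y$ is a homotopy equivalence. Indeed, a partition of unity gives a section, and $W$ retracts to it along straight lines.
\item[(ii)] If the inclusion of a compact smooth submanifold in a manifold is a weak homotopy equivalence, then the submanifold is a strong deformation retract. This is Whitehead's theorem.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A map $T\in\D_{3,3}$ is surjective on $M$. Otherwise its image would lie in a copy of $\R^3$, and the cubic form $\det T(x,\cdot)$ would vanish at some $x\neq0$. So $K=\ker T$ has dimension $5$, and Lemma \ref{lem:cert} gives $N$ with $\sigma_N$ negative definite on $K$ and $\det N>0$. There is a unique $g\in GL^+(3)$ with $\cof g^{\top}=N$, and it satisfies
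\begin{equation}
\label{eqn:g}
\sigma_N(X)=\sigma(Xg).
\end{equation}
Thus $\sigma$ is negative definite on $Kg$, which says exactly that $Kg$ is the graph of a contraction. Conversely, such a graph contains no matrix of rank one, because $\sigma$ vanishes on those matrices.

To extend $T\in\D_{3,3}$ to an element of $\D_{3,4}$ is to choose a linear map $c=T(\cdot,e_4)$ with
\[\det\big(T(x,e_1),T(x,e_2),T(x,e_3),c(x)\big)\neq0\quad\text{for all }x\in\R^3\setminus\{0\}.\]
This determinant has constant sign, and it is linear in $c$. So the admissible maps $c$ form two opposite open convex cones, which are nonempty by Lemma \ref{lem:extend} with $r=3$. The same argument, with the two variables exchanged and $r=4$, applies to $\D_{4,4}\to\D_{3,4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We begin with $\D_{3,3}$. Let $W$ be the set of pairs $(T,N)\in\D_{3,3}\times M$ such that $\sigma_N$ is negative definite on $\ker T$. By Lemma \ref{lem:cert} and (i), the projection $W\to\D_{3,3}$ is a homotopy equivalence. Given $(T,N)\in W$, take $g$ as in (\ref{eqn:g}) and put $T'(X)=T(Xg^{-1})$. The map $(T,N)\mapsto(\ker T',\,T'|_{M_+},\,N)$ is a homeomorphism
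\[W\ \cong\ \{\text{contractions}\}\times\operatorname{Iso}(M_+,\R^4)\times GL^+(3),\]
and the first factor is convex.

For $\gamma\in O(4)$ and $\rho\in SO(3)$, let $T_{\gamma,\rho}(x,y)=\gamma T_0(x,\rho y)$, with $T_0$ as in Example \ref{ex:quat}. The pair $(T_{\gamma,\rho},\rho)$ lies in $W$ and corresponds to $(0,\gamma T_0|_{M_+},\rho)$. Hence $(\gamma,\rho)\mapsto T_{\gamma,\rho}$ is a homotopy equivalence
\[O(4)\times SO(3)\longrightarrow\D_{3,3}.\]
It is also injective, since the Euclidean orthogonal complement of $\ker T_{\gamma,\rho}$ is $M_+\rho$, whose only orthogonal matrices are $\pm\rho$. Denote its image by $\N'$.

Next let $\D^+_{3,4}$ be defined by $\det T(x,\cdot)>0$ for $x\neq0$. Let $\D_{4,4}^+$ be defined by this condition together with $\det T(\cdot,y)>0$ for $y\neq0$. Write $\N^+_{3,4}$ and $\N^+_{4,4}$ for their normed elements. Reflections in the fourth coordinates of $x$ and $y$ identify these spaces with the spaces given by the other choices of sign. By Theorem \ref{thm:class} and (i), both restrictions
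\[\D^+_{4,4}\longrightarrow\D^+_{3,4}\longrightarrow\D_{3,3}\]
are homotopy equivalences.

We claim that they induce homeomorphisms $\N_{4,4}^+\cong\N_{3,4}^+\cong\N'$. These spaces are compact, so it suffices to show bijectivity. The maps are injective, since a positively oriented orthonormal basis of $\R^4$ is determined by three of its vectors. The first is onto: up to an isometry of the target, a normed map on $\R^3\times\R^4$ is given by $I,J_1,J_2$, where $J_1,J_2$ are anticommuting orthogonal complex structures, and we may adjoin $\pm J_1J_2$.

It remains to identify the image of $\N^+_{4,4}$ in $\D_{3,3}$. By Hurwitz's theorem, an element of $\N_{4,4}$ has the form $\gamma(\alpha(x)\beta(y))$, where $\alpha,\beta,\gamma\in O(4)$ and the product is that of $\Ham$. We have $\alpha(\R^3)=\alpha(e_4)\im\Ham$ and $\beta(\R^3)=(\im\Ham)\beta(e_4)$. Absorbing these two multiplications and a sign into $\gamma$, we may assume on $\R^3\times\R^3$ that $\alpha,\beta\in SO(3)$. Since $\alpha$ extends to an automorphism of $\Ham$, the restriction lies in $\N'$. Conversely, each $T_{\gamma,\rho}$ extends to a normed algebra, and the reflections above correct its signs. This proves the claim.

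It follows that the inclusions $\N_{4,4}\subset\D_{4,4}$ and $\N_{3,4}\subset\D_{3,4}$ are homotopy equivalences. The normed maps form finitely many orbits of a compact Lie group, so (ii) applies. Finally, $\N_{4,4}$ consists of four copies of $O(4)\times SO(3)$.
\end{proof}

To pass from algebras to fibrations we magnify a neighborhood of one fiber. This is an Alexander trick, and its limit is the linearization used in \cite{GWY}.

Let $\mathcal U_{p,q}$ be the space of nonsingular maps $T:\R^{p+1}\times\R^q\to\R^q$ with $T(e_{p+1},y)=y$, and let $\mathcal U^0_{p,q}$ be the subspace of normed ones.

\begin{cor}
\label{cor:unital}
If $p=1$, or if $q=4$ and $p\in\{2,3\}$, the inclusion $\mathcal U^0_{p,q}\subset\mathcal U_{p,q}$ is a weak homotopy equivalence.
\end{cor}

\begin{proof}
The space of all nonsingular maps is $GL(q)\times\mathcal U_{p,q}$, and the normed ones form $O(q)\times\mathcal U^0_{p,q}$. So the second case follows from Theorem \ref{thm:alg}.

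The case $p=1$ is known \cite{Mc,CGN}, and we recall the argument. Here $\mathcal U_{1,q}$ is the space of matrices $A$ without real eigenvalues. Let $J_A$ act as $i$ and $-i$ on the generalized eigenspaces of $A$ belonging to the upper and lower half-planes. The homotopy $(1-s)A+sJ_A$ retracts $\mathcal U_{1,q}$ to the space of complex structures, and polar decomposition retracts that space to the orthogonal ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $P$ be the fiber through the origin of a nondegenerate fibration $F$. For $0<s\leq1$, let $F_s$ be the image of $F$ under the linear map which fixes $P$ pointwise and multiplies $P^\perp$ by $1/s$. This fibration is nondegenerate. If $B$ is defined for $|y|<\varepsilon$, then $F_s$ is described for $|y|<\varepsilon/s$ by
\[B_s(y)=\frac{B(sy)}{s}=\int_0^1dB_{\tau sy}(y)\,d\tau.\]
The right side makes sense at $s=0$, and it is continuous in $(F,s)$ for $C^\infty$ convergence on compact sets. Since (\ref{eqn:lin}) is nonsingular, $B_0=dB_0$ defines a nondegenerate linear fibration $F_0$.

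If $F^j\to F$ and $s_j\to0$, the maps $(t,y)\mapsto(t,\,y+B^j_{s_j}(y)t)$ converge smoothly on compact sets to a diffeomorphism of $\R^n$. By the inverse function theorem, they eventually have inverses near any given compact set, and these inverses converge smoothly. Hence $F^j_{s_j}\to F_0$. So $(F,s)\mapsto F_s$ is continuous. It fixes the linear fibrations, which proves the first statement.

The linear fibrations form a smooth bundle over the Grassmannian of oriented $p$-planes, with fiber $\mathcal U_{p,q}$. The normed fibrations form a compact subbundle with fiber $\mathcal U^0_{p,q}$. The second statement now follows from Corollary \ref{cor:unital} and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
For $F\in\Sp$, let $Q$ be the plane of $F$ through the pole. The other planes are the graphs of a set of linear maps $\mathcal A(F)\subset\Hom(Q^\perp,Q)$. For a unit vector $u\in Q^\perp$ and $y\in Q$, let $A(y)$ be the map whose graph is the plane of $F$ through $u+y$. Then $y\mapsto A(y)$ is a smooth bijection onto $\mathcal A(F)$, and its inverse is evaluation at $u$. This holds for every $u$. Hence $\mathcal A(F)$ is a smooth copy of $\R^4$, all of whose nonzero tangent vectors are invertible linear maps.

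Local choices of $u$ show that the sets $\mathcal A(F)$ form a fiber bundle with fiber $\R^4$ over the separable metrizable space $\Sp$. The plane $Q^\perp$ belongs to each Hopf fibration, so the zero map defines a section over the compact set of Hopf fibrations. By \cite[\S12.2]{St}, this extends to a section $F\mapsto A_F$ over $\Sp$. Apply the shears $(x,y)\mapsto(x,\,y-sA_Fx)$ of $Q^\perp\oplus Q$, for $0\leq s\leq1$. This deformation fixes the Hopf fibrations, and at its end $Q^\perp$ is a plane of $F$. So we may assume that $A(0)=0$.

Now let $F_s$ be the image of $F$ under $(x,y)\mapsto(x,y/s)$. Its planes are $Q$ and the graphs of the maps $A(sy)/s$. Let $F_0$ consist of $Q$ and the graphs of the maps in the tangent space $T_0\mathcal A(F)$. This is the fibration of a division algebra. Let $F^j\to F$ and $s_j\to0$. After small rotations fixing the pole, we may assume that $Q$ is constant. As in the previous proof, $F^j_{s_j}\to F_0$ smoothly on compact sets missing $Q$.

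We must also check convergence at $Q$. Suppose that graphs of maps $A_j\in\mathcal A(F^j_{s_j})$ contain unit vectors tending to $Q$, so that $\|A_j\|\to\infty$. If $A_ju_j$ were bounded along a subsequence, for some unit vectors $u_j$, then the points $(u_j,A_ju_j)$ would stay in a compact set missing $Q$. The convergence just proved would make this subsequence of the $A_j$ bounded. So the least singular value of $A_j$ tends to infinity, and its graph tends to $Q$. Thus the convergence is uniform on $S^7$, and $(F,s)\mapsto F_s$ is continuous. It too fixes the Hopf fibrations.

We have deformed $\Sp$ into the subspace on which $\mathcal A(F)$ is a vector space. This subspace is a smooth bundle over the Grassmannian of $4$-planes $Q$ through the pole, and the maps $(x,y)\mapsto A(y)x$ identify its fiber with $\mathcal U_{3,4}$. By Hurwitz's theorem, the Hopf fibrations form the subbundle with fiber $\mathcal U^0_{3,4}$. Corollary \ref{cor:unital} and (ii) complete the proof.
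\end{proof}

The same argument would apply to great $7$-spheres in $S^{15}$ if the analogue of Theorem \ref{thm:alg} were known in dimension $8$. Our signature count is confined to curves and finite sets, and does not reach that case.

\section{Existence over the complex numbers and the quaternions}
\label{sec:CH}

Pontryagin classes have been used to obstruct linear families of this kind in the study of tangential symmetric spaces \cite{KY,To}. To treat continuous fibrations we use Novikov's theorem \cite{No} in the following form (see \cite{KS}): \emph{the rational Pontryagin classes of a vector bundle over a finite complex depend only on its underlying topological microbundle.}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
Let $q=n-p$. Near the fiber through the origin, write the fibers as the graphs of maps $t\mapsto y+B(y)t$, where $y$ ranges over an open ball $E\subset\F^q$ about $0$. Define the $\F$-linear map
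\[A(y):\F^{p+1}\to\F^q,\qquad A(y)(t,\tau)=B(y)t+y\tau.\]
Then $A(0)=0$. For $y\neq z$ the map $A(y)-A(z)$ is injective. Indeed, a kernel vector with $\tau\neq0$ would give a common point of two fibers, and one with $\tau=0$ would give a common direction.

Let $L$ be the tautological $\F$-line bundle over $\F\mathbb P^p$, and consider the real vector bundle $\zeta=\Hom_\F(L,\F^q)$, which is isomorphic to the sum of $q$ copies of $L$. The map
\[\F\mathbb P^p\times E\longrightarrow\zeta,\qquad(\ell,y)\longmapsto A(y)|_\ell\]
is continuous and injective. It covers the identity of $\F\mathbb P^p$ and preserves the zero section. By invariance of domain it is an open embedding. So $\zeta$ is trivial as a topological microbundle, and $q\,p_1(L)=0$ in rational cohomology.

For $\F=\Ham$, the class $p_1(L)$ is twice a generator of $H^4(\Ham\mathbb P^p)$, which is nonzero for all $p\geq1$. For $\F=\C$, we have $p_1(L)=c_1(L)^2$, which is nonzero for $p\geq2$. This leaves $\F=\C$ and $p=1$. There the triviality of the microbundle gives $w_2(\zeta)=q\,w_2(L)=0$, so $q$ is even.

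Conversely, for even $q$, Harrison's map $B(y)=(\bar y_2,-\bar y_1,\dots,\bar y_q,-\bar y_{q-1})$ defines a $\C$-$(1,q+1)$-fibration \cite{H1}.
\end{proof}

\end{document}
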